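\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}

\begin{document}

\title{On the categoricity of recursively axiomatized complete second order theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if $V=L$, then every complete recursively axiomatized second order theory is categorical. This answers a question of Solovay. In $L[U]$ the same holds for theories with a model no larger than the measurable cardinal, and this bound is optimal. We also show that for any cardinal $\theta$ there is a ccc forcing after which every complete second order theory with an uncountable model of size at most $\theta$ is categorical, however it is axiomatized. Finally, over any model of GCH, the categoricity of all complete recursively axiomatized second order theories can be obtained by a class forcing that preserves cofinalities and strong limit cardinals. For uncountable models, the earlier categoricity theorems of Solovay and of Saarinen, V\"a\"an\"anen and Woodin required a finite set of axioms.
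\end{abstract}

\section{Introduction}

A set of second order sentences is \emph{complete} if its models all satisfy the same second order sentences, and \emph{categorical} if its models are all isomorphic. Whether the first property implies the second is a question going back to Fraenkel and Carnap; see \cite{SVW} for the history. A counting argument shows that some restriction is needed, and the natural one is that the axioms be given effectively.

Under $V=L$, Ajtai \cite{Ajtai} proved that complete theories with a countable model are categorical, and Solovay \cite{Solo} proved the same for complete finitely axiomatized theories. Solovay asked whether ``finitely'' can be weakened to ``recursively''.

Saarinen, V\"a\"an\"anen and Woodin \cite{SVW} showed that the finite and the recursive case can differ. Under PD, complete finitely axiomatized theories with a countable model are categorical, while recursively axiomatized ones need not be. In $L[U]$ all complete finitely axiomatized theories are categorical, while there are recursively axiomatized counterexamples above the measurable cardinal. They also forced categoricity for finitely axiomatized theories at one given cardinal, which is either the successor of a regular cardinal or a singular strong limit of uncountable cofinality. Their first three open problems are Solovay's question, its analogue below the measurable cardinal of $L[U]$, and whether categoricity can be forced at regular limit cardinals and at singular cardinals of cofinality $\omega$.

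We answer these three questions positively. The first two are settled by Theorems~\ref{L} and~\ref{LU}. For the third we give two constructions, both of which go beyond finitely axiomatized theories. Theorem~\ref{ccc} uses a ccc forcing over an arbitrary model and treats all uncountable cardinals up to a given bound, at the cost of a large continuum. Corollary~\ref{global} uses a class forcing over a model of GCH, preserves strong limit cardinals, and treats all cardinals at once.

\medskip
\noindent\emph{Notation:} Vocabularies are finite. (With infinitely many constants, the theory saying that they are distinct and that the domain is countable is trivially complete and non-categorical.) A theory is a set of sentences which has a model, and formulas are identified with natural numbers. A complete theory with a finite model is categorical, so we consider only theories with infinite models. Reals are subsets of $\omega$. ``Definable'' means definable without parameters unless parameters are mentioned. The height of a transitive set $W$ is $o(W)$.

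The elements of $H(\lambda^+)$ are coded by well-founded relations on $\lambda$, and this gives the two standard translations:
\begin{itemize}
\item[(T1)] From a second order sentence $\phi$ one can compute a formula $\phi^*(x)$ of set theory such that for all infinite $\lambda$ and all structures $M\in H(\lambda^+)$, we have $M\models\phi$ iff $H(\lambda^+)\models\phi^*(M)$.
\item[(T2)] For each formula $\psi(x)$ of set theory there is a second order sentence which holds in an infinite structure $M$ iff $H(|M|^+)\models\psi(M')$ for some isomorphic copy $M'\in H(|M|^+)$ of $M$.
\end{itemize}

\section{A criterion for categoricity}

Solovay's proof for a single axiom $\phi$ uses a sentence saying ``I am isomorphic to the first model of $\phi$''. With infinitely many axioms such a sentence would need a truth predicate for $H(\lambda^+)$. We show that, given some condensation, a second model of the theory would define enough of this truth predicate to recognize the first one.

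The argument applies to more than recursive theories. Call $T$ \emph{definably axiomatized} if there are a model $M$ of $T$ and a formula $\chi(n,x)$ such that
\[
T=\{n : H(|M|^+)\models\chi(n,M')\}
\]
for every copy $M'\in H(|M|^+)$ of $M$. Recursive theories are definably axiomatized, as are all theories definable in second order arithmetic. If $T$ is complete, then the same $\chi$ works for every model of $T$, by (T2) applied to $\chi(n,x)$ and $\neg\chi(n,x)$ for each $n$.

The first lemma is due to Solovay \cite{Solo} for recursive theories in $L$.

\begin{lemma}\label{onecard}
Let $T$ be complete and definably axiomatized, and let $\lambda$ be the least cardinality of a model of $T$. If $2^\lambda=\lambda^+$, then all models of $T$ have cardinality $\lambda$.
\end{lemma}

\begin{proof}
Let $\psi(x)$ say: for some infinite cardinal $\nu$, $H(\nu^+)$ is a set and contains a structure $K$ such that $H(\nu^+)\models\phi^*(K)$ for all $\phi$ with $\chi(\phi,x)$. If $N\models T$ and $|N|>\lambda$, then $H(\lambda^+)\in H(|N|^+)$, so the sentence given by (T2) for $\psi$ holds in $N$. By completeness it holds in a model of cardinality $\lambda$. This yields a model of $T$ of cardinality less than $\lambda$, a contradiction.
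\end{proof}

For a transitive model $W$ of ZFC$^-$, an ordinal $\beta\subseteq W$ and $q\in W$, let
\[
\Th^W(\beta,q)=\{(\psi,s) : s\in[\beta]^{<\omega}\text{ and }W\models\psi(s,q)\}.
\]

\begin{definition}\label{cond}
$H=H(\lambda^+)$ is \emph{condensing} if it has a definable well-order of order type $\lambda^+$ and there is an ordinal $\rho<\lambda^+$ such that:
\begin{itemize}
\item[(a)] No ordinal below $\rho$ has the same first order type in $H$ as another ordinal.
\item[(b)] Suppose $X\prec Y\prec H$ are countable, $X\cap\rho=Y\cap\rho$, and $W$, $N$ are the transitive collapses of $X$, $Y$. Then either $W=N$, or $\Th^W(\beta,q)\in N$ for all $q\in W$ and all ordinals $\beta\in N$ with $\beta\subseteq W$.
\end{itemize}
\end{definition}

Until Section~\ref{sec:global} we only need $\rho=0$. Note that the second alternative of (b) holds whenever $W\in N$.

Suppose $H$ is condensing. Let $\Hull(Z)$ be the set of elements definable in $H$ from parameters in $Z$. Because of the well-order, $\Hull(Z)\prec H$. We well-order the finite sets of ordinals by
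\[
p<p'\iff p\ne p'\text{ and }\max(p\mathbin\triangle p')\in p'.
\]
This is the lexicographic order of their decreasing enumerations. Call a finite $p\subseteq\lambda^+$ \emph{minimal} if there is no $r<p$ with $p\in\Hull(r)$. The next lemma is modelled on the solidity of the standard parameter in fine structure theory \cite{MS}.

\begin{lemma}\label{solid}
Suppose $p$ is minimal, $\alpha\in p$, $\alpha\ge\rho$ and $q=p\setminus(\alpha+1)$. Then $\Th^H(\alpha,q)\in\Hull(p)$.
\end{lemma}

\begin{proof}
Let $Y=\Hull(p)$ and $X=\Hull((Y\cap\alpha)\cup q)$. Then $X\prec Y$ are countable and $X\cap\alpha=Y\cap\alpha$, so (b) applies to their collapses $W$ and $N$. Let $\sigma\colon N\to H$ be the inverse of the collapse, and let $\pi\colon W\to N$ be the elementary embedding induced by the inclusion. Let $\sigma(\bar p,\beta,q_N)=(p,\alpha,q)$ and $\pi(q_W)=q_N$. Then $\beta\subseteq W$ and $\pi$ is the identity on $\beta$. Every element of $W$ is definable in $W$ from $q_W$ and a finite subset of $\beta$.

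Suppose $W=N$. Then $\bar p$ is definable in $N$ from $r=q_W\cup s$ for some finite $s\subseteq\beta$. The decreasing enumeration of $\bar p$ begins with $q_N$ and continues with $\beta$. That of $r$ begins with $q_W$ and continues, if at all, below $\beta$. Since $\pi(\xi)\ge\xi$ for all $\xi$, each element of $q_W$ is at most the corresponding element of $q_N$. Hence $r<\bar p$. But then $\sigma(r)<p$ and $p\in\Hull(\sigma(r))$, contrary to minimality.

Therefore $t=\Th^W(\beta,q_W)$ belongs to $N$. By the elementarity of $\pi$, we have $t=\Th^N(\beta,q_N)$. Thus for each formula $\psi$,
\[
N\models\forall s\in[\beta]^{<\omega}\,\big((\psi,s)\in t\leftrightarrow\psi(s,q_N)\big).
\]
Applying $\sigma$ to these statements one at a time gives $\sigma(t)=\Th^H(\alpha,q)$, and $\sigma(t)\in Y$.
\end{proof}

\begin{theorem}\label{criterion}
Let $T$ be complete and definably axiomatized, and let $\lambda$ be the least cardinality of a model of $T$. If $H=H(\lambda^+)$ is condensing, then $T$ is categorical.
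\end{theorem}

\begin{proof}
Since $|H|=\lambda^+$, all models of $T$ have cardinality $\lambda$ by Lemma~\ref{onecard}. Call a structure in $H$ \emph{canonical} if it is the first of its isomorphism type in the definable well-order. All canonical models of $T$ have the same type in $H$, by (T2) applied to the formulas ``$x$ is canonical and $\psi(x)$''. We must show that there is only one.

Let $p$ be the least finite set of ordinals such that $\Hull(p)$ contains a canonical model $M$ of $T$. Clearly $p$ is minimal. Fix a definable function $\tau$ with $\tau(p)=M$. Then $p$ is the least finite set of ordinals that $\tau$ maps to $M$. Suppose $M'\ne M$ is another canonical model of $T$. As $M'$ has the type of $M$, there is a least $p'$ with $\tau(p')=M'$, and $p'$ has the type of $p$. In particular $|p|=|p'|$. By the choice of $p$ we have $p<p'$.

Let $\alpha\in p$ and $\alpha'\in p'$ be the entries at the first place where the decreasing enumerations differ. Then $\alpha<\alpha'$, and
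\[
q=p\setminus(\alpha+1)=p'\setminus(\alpha'+1).
\]
The triples $(p,\alpha,q)$ and $(p',\alpha',q)$ have the same type, so $\alpha\ge\rho$ by (a). By Lemma~\ref{solid} there is a definable function $\vartheta$ with $\vartheta(p)=\Th^H(\alpha,q)$. This equation is expressed by an infinite set of first order formulas about $(p,\alpha,q)$, as at the end of the proof of that lemma. Hence also $\vartheta(p')=\Th^H(\alpha',q)$.

For a second order sentence $\phi$, let $\hat\phi(u,v)$ be the formula ``$\tau(u\cup v)$ is a canonical structure and $\phi^*(\tau(u\cup v))$''. The map $\phi\mapsto\hat\phi$ is recursive, so the following is a single formula $\Psi(y,\xi)$ of set theory:
\[
\exists s\in[\xi]^{<\omega}\ \forall\phi\ \big(\chi(\phi,\tau(y))\to(\hat\phi,s)\in\vartheta(y)\big).
\]
Now $\Psi(p',\alpha')$ holds in $H$, with witness $s=p\setminus q$, because $\tau(p)$ is a canonical model of $T$. So $\Psi(p,\alpha)$ holds as well. This means that $\tau(s\cup q)$ is a canonical model of $T$ for some finite $s\subseteq\alpha$. But $s\cup q<p$, which contradicts the choice of $p$.
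\end{proof}

\section{The cases of $L$ and $L[U]$}

The answer to Solovay's question now follows from G\"odel's condensation lemma.

\begin{theorem}\label{L}
Assume $V=L$. Every complete definably axiomatized second order theory is categorical. In particular, every complete recursively axiomatized one is.
\end{theorem}

\begin{proof}
For every infinite $\lambda$, the order $<_L$ is a definable well-order of $H(\lambda^+)=L_{\lambda^+}$ of type $\lambda^+$. Take $\rho=0$. In Definition~\ref{cond}(b) we have $W=L_\gamma$ and $N=L_\delta$ with $\gamma\le\delta$, so $W=N$ or $W\in N$. Apply Theorem~\ref{criterion}.
\end{proof}

In $L[U]$ we replace condensation by comparison. A \emph{premouse} is a transitive set $P$ with a distinguished element $D$, satisfying ZFC$^-$ and ``$D$ is a normal measure on $\kappa_P$, $V_{\kappa_P+1}$ exists, and $V=L[D]$''. It is a \emph{mouse} if all its iterated ultrapowers are well-founded. Fix an infinite cardinal $\lambda$, let $H=H(\lambda^+)$, and let $F$ be the club filter on $\lambda^+$. We use the following standard facts (\cite{Kunen}; see \cite[\S\S19--20]{Kan}).
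\begin{enumerate}
\item[(1)] The iteration maps of a mouse $P$ are elementary, and their critical points increase. The $\xi$-th iterate has cardinality at most $|P|+|\xi|$. It has the same sets of rank below $\kappa_P$ as $P$, and these sets are not moved.
\item[(2)] A premouse is a mouse if its iterates of countable length are well-founded. Hence being a mouse is definable in $H$.
\item[(3)] The $\lambda^+$-th iterate $P^*$ of a mouse $P\in H$ has the form $L_\gamma[F]$, with measure $F\cap L_\gamma[F]$.
\item[(4)] If a premouse $P$ embeds elementarily into a mouse $Q\in H$, then $P$ is a mouse and $P^*$ embeds elementarily into $Q^*$. By (3), it follows that $P^*\subseteq Q^*$.
\end{enumerate}
We also use Silver's theorem \cite{Silver} that GCH holds in $L[U]$.

\begin{lemma}\label{LUcond}
Assume $V=L[U]$, where $U$ is a normal measure on $\kappa$. If $\lambda<\kappa$, then $H=H(\lambda^+)$ is condensing.
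\end{lemma}

\begin{proof}
The following two statements hold in $H$.
\begin{itemize}
\item[(A)] Every set $x$ belongs to a mouse $P$ with $\rank(x)<\kappa_P$.
\item[(B)] For every mouse $P$ and ordinal $\beta$, there is an elementary embedding of $P$ into a mouse $Q$ with $\kappa_Q>\beta$.
\end{itemize}
For (A), take a large regular $\eta$ and collapse an elementary submodel of $L_\eta[U]$ of size $\lambda$ which contains $U$ and includes the transitive closure of $\{x\}$. The result is a mouse since $U$ is countably complete. For (B), iterate $P$.

If $P\in H$ is a mouse with $\kappa_P>\lambda$, then by (1) and (3) the subsets of $\lambda$ in $P$, in their order of construction in $P$, form an initial segment of $\mathcal P(\lambda)\cap L[F]$ under $<_{L[F]}$. These segments have size at most $\lambda$, and by (A) they cover $\mathcal P(\lambda)$. So their union is a well-order of $\mathcal P(\lambda)$ of type $\lambda^+$, definable in $H$. Ordering the elements of $H$ by their least codes gives the required well-order of $H$.

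We verify (b) with $\rho=0$. Let $W$ be the collapse of a countable elementary submodel of $H$. By (4), whatever $W$ regards as a mouse is a mouse. Let
\[
K_W=\bigcup\{P^* : W\models\text{``$P$ is a mouse''}\}.
\]
By (3), $K_W$ is a level of $L[F]$. We claim that
\begin{equation}\tag{$*$}\label{eq}
W=K_W\cap V_{o(W)}.
\end{equation}
The inclusion from left to right follows from (1) and from (A) in $W$. Conversely, let $x\in P^*$ have rank $\beta<o(W)$, where $P$ is a mouse of $W$. Take $Q\in W$ as in (B). Then $x\in Q^*$ by (4), so $x\in Q\subseteq W$ by (1).

Now let $W$ and $N$ be as in (b), with the induced embedding $\pi\colon W\to N$. Each mouse $P$ of $W$ embeds into $\pi(P)$, so $K_W\subseteq K_N$ by (4). Also $o(W)\le o(N)$.

Suppose first that $K_W\ne K_N$. Then $K_W\in Q^*$ for some mouse $Q$ of $N$. By \eqref{eq} we get $W\in Q^*$, and so $\Th^W(\beta,q)\in Q^*\subseteq K_N$ for all $\beta\subseteq W$ and $q\in W$. If $\beta\in N$, this set has rank below $o(N)$, so it belongs to $N$ by \eqref{eq} for $N$.

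Suppose next that $K_W=K_N$, so that $W=N\cap V_{o(W)}$. If $W\ne N$, then $o(W)\in N$. Let $\nu$ be the largest cardinal of $W$. Every well-order of $\nu$ in $N$ lies in $W$ and therefore has order type below $o(W)$. Thus $N$ satisfies ``$\nu^+$ exists''. By GCH, $H$ satisfies ``every cardinal that has a successor has a power set''. So $\mathcal P(\nu)\cap N$ is an element of $N$, and by its rank an element of $W$. This is impossible, because the largest cardinal of $H$ has no power set in $H$. Hence $W=N$.
\end{proof}

\begin{theorem}\label{LU}
Assume $V=L[U]$, where $U$ is a normal measure on $\kappa$. Every complete definably axiomatized second order theory with a model of cardinality at most $\kappa$ is categorical.
\end{theorem}

\begin{proof}
Let $j$ be the ultrapower embedding given by $U$. A model of $T$ with domain $\kappa$ belongs to the ultrapower and satisfies $j(T)=T$ there, since the ultrapower contains $\mathcal P(\kappa)$. As $\kappa<j(\kappa)$, elementarity then gives a model of $T$ of cardinality less than $\kappa$. So in any case the least cardinality of a model of $T$ is below $\kappa$, and Lemma~\ref{LUcond} and Theorem~\ref{criterion} apply.
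\end{proof}

By \cite[Theorem 2]{SVW}, $L[U]$ has a complete recursively axiomatized non-categorical theory in each second order characterizable cardinality above $\kappa$. Thus the measurable cardinal is exactly the point at which categoricity breaks down.

\section{Forcing categoricity up to a given cardinal}\label{sec:ccc}

In this section the ground model is arbitrary and nothing is assumed about the axioms of the theory. We force a well-order of the reals which is definable in $H(\omega_2)$, while making every structure of size at most $\theta$ coded by a real. As in \cite{Ajtai}, the theory of a structure then determines its least code.

\begin{theorem}\label{ccc}
Let $\theta$ be an uncountable cardinal and $\mu$ a regular cardinal with $\mu^\theta=\mu$, for instance $\mu=(2^\theta)^+$. There is a ccc poset of size $\mu$ which forces that $2^\omega=\mu$ and that every complete second order theory with an uncountable model of cardinality at most $\theta$ is categorical.
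\end{theorem}

To define the well-order without parameters, we attach to each real a statement whose truth value we can choose independently of the others. The posets and the preservation lemma used for this are adapted from Kamo and Osuga \cite{KO}, who used such posets to separate cardinal invariants; see also \cite{CM}.

Define by recursion
\[
d(m)=\prod_{i<m}b(i),\qquad h(m)=d(m)^m,\qquad b(m)=(m+1)\,2^{d(m)}\,h(m).
\]
Then $d(m)\ge 2^m$, and
\begin{equation}\tag{$**$}\label{growth}
b(n)>(m+1)\,2^{b(m)}\,h(n)\quad\text{whenever } n>m.
\end{equation}
Consider functions $S$ on $\omega$ with $S(m)\subseteq b(m)$ for all $m$. Such a function is a \emph{slalom} if $|S(m)|\le h(m)$ for all $m$. It is \emph{$k$-thin} if $|S(m)|\le d(m)^k$ for all $m$, and \emph{thin} if it is $k$-thin for some $k$. For infinite $A\subseteq\omega$, a function $f\in\prod_m b(m)$ \emph{avoids $S$ on $A$} if $f(m)\notin S(m)$ for all but finitely many $m\in A$. Let $\Av(A)$ be the statement:
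\begin{quote}
For any set of at most $\aleph_1$ slaloms, some $f$ avoids all of them on $A$.
\end{quote}
A sequence $\langle S_\alpha:\alpha<\omega_1\rangle$ of slaloms is \emph{$A$-large} if for every thin $R$, all but countably many $\alpha$ satisfy $R(m)\subseteq S_\alpha(m)$ for infinitely many $m\in A$. Taking $R(m)=\{f(m)\}$ shows that an $A$-large sequence refutes $\Av(A)$.

The poset $\bE_A$ consists of the pairs $(s,F)$ such that, for some $n$, the stem $s$ is in $\prod_{i<n}b(i)$ and $F$ is a set of at most $n$ slaloms. We let $(s',F')\le(s,F)$ if $s\subseteq s'$, $F\subseteq F'$, and $s'(n)\notin S(n)$ whenever $S\in F$, $n\in A$ and $|s|\le n<|s'|$. Stems can always be lengthened, since $b(n)>n\,h(n)$. So $\bE_A$ adds a function which avoids all ground model slaloms on $A$.

For infinite $B\subseteq\omega$, call a poset $\bQ$ \emph{$B$-narrow} if there are sets $Q_{m,i}\subseteq\bQ$, for $m\in B$ and $i<d(m)$, such that:
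\begin{itemize}
\item any $2^{b(m)}$ or fewer members of $Q_{m,i}$ have a common extension;
\item each condition has an extension in $\bigcup_iQ_{m,i}$ for all but finitely many $m\in B$.
\end{itemize}
A $\sigma$-centered poset is $B$-narrow for every $B$: let $Q_{m,i}$ be its $i$-th centered piece.

\begin{lemma}\label{narrow}
$\bE_A$ is $\sigma$-linked. If $A\cap B$ is finite, then $\bE_A$ is $B$-narrow.
\end{lemma}

\begin{proof}
Suppose at most $2^{b(m)}$ conditions share a stem of length $m+1$. Together they mention at most $(m+1)2^{b(m)}$ slaloms. By \eqref{growth} the stem can be lengthened arbitrarily while staying outside all of these, so the conditions have a common extension. In particular $\bE_A$ is $\sigma$-linked.

For each of the $d(m)$ stems $t$ of length $m$, let $Q_{m,t}$ be the set of conditions with stem $t^\frown 0$. If $m\ge|s|$ and $m\notin A$, then $(s,F)$ has an extension in some $Q_{m,t}$, because there is no constraint at coordinate $m$.
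\end{proof}

\begin{lemma}\label{preserve}
A $B$-large sequence remains $B$-large after any finite support iteration of $B$-narrow ccc posets.
\end{lemma}

\begin{proof}
Let $\langle S_\alpha:\alpha<\omega_1\rangle$ be $B$-large. We argue by induction on the length of the iteration.

For a single step $\bQ$, let $\dot R$ be forced to be $k$-thin. For $m\in B$ and $i<d(m)$ there is $r_{m,i}\subseteq b(m)$ of size at most $d(m)^k$ such that no member of $Q_{m,i}$ forces $\dot R(m)\ne r_{m,i}$. Otherwise a common extension of at most $2^{b(m)}$ members would exclude every possible value. Let $R(m)=\bigcup_ir_{m,i}$ for $m\in B$, and $R(m)=\emptyset$ otherwise. Then $R$ is $(k+1)$-thin. So for all but countably many $\alpha$ we have $R(m)\subseteq S_\alpha(m)$ for infinitely many $m\in B$. For such an $\alpha$, every condition has, for arbitrarily large $m\in B$, an extension forcing $\dot R(m)=r_{m,i}\subseteq S_\alpha(m)$ for some $i$. This proves the successor step.

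The limit step is the usual one \cite{JS}. No new reals appear at limits of uncountable cofinality. Suppose the length is $\sup_n\delta_n$, the filter $G$ is generic, and $\dot R$ is a name for a $k$-thin function whose value is a counterexample in $V[G]$. By the pigeonhole principle there are $n$ and $m^*$ such that, for uncountably many $\alpha$, some condition in $G_{\delta_n}$ forces
\[
\dot R(m)\not\subseteq S_\alpha(m)\quad\text{for all }m\in B\setminus m^*.
\]
In $V[G_{\delta_n}]$, choose a descending sequence in the quotient forcing which decides each $\dot R(m)$. The decided values form a $k$-thin function that is a counterexample in $V[G_{\delta_n}]$, contrary to the induction hypothesis.
\end{proof}

For a real $x$, let $A_x\subseteq\omega$ be the set of codes of the finite initial segments of its characteristic function. Distinct reals give almost disjoint sets. We write $r\oplus s$ for the recursive join of $r$ and $s$.

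We now define a finite support iteration $\bP$ of length $\mu$, with generic filter $G$ and initial segments $G_\xi$. At stage $\xi$ we are given, in $V[G_\xi]$, a real $r_\xi$ and a set $Z_\xi$ of at most $\theta$ reals. We force with the product of three posets:
\begin{itemize}
\item[(i)] Cohen forcing, presented as the finite initial segments of slaloms.
\item[(ii)] The $\sigma$-centered almost disjoint coding \cite{JenSol} which adds $c\subseteq\omega$ such that for all reals $z\in V[G_\xi]$, the set $c\cap A_z$ is finite iff $z\in Z_\xi$.
\item[(iii)] The poset $\bE_{A_{r\oplus s}}$, provided that $r_\xi=r\oplus s$, both $r$ and $s$ occur in $\langle r_\eta:\eta<\xi\rangle$, and the first occurrence of $r$ is earlier than that of $s$. Otherwise this factor is trivial.
\end{itemize}
Each of the three generic filters is determined by its generic real. Let the real $g_\xi$ code all three, and set $r_{\xi+1}=g_\xi$. (This convention is used only in Section~\ref{sec:global}.)

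The remaining $r_\xi$ and all the $Z_\xi$ are chosen by bookkeeping. The iteration is ccc of size $\mu$, it has $\mu^\theta=\mu$ nice names for $\theta$-sequences of reals, and each such sequence appears at an intermediate stage. So we can arrange that every real of $V[G]$ is $r_\xi$ for cofinally many $\xi$, and that every set of at most $\theta$ reals of $V[G]$ is $Z_\xi$ for cofinally many $\xi$.

In $V[G]$ we have $2^\omega=\mu$. Let $r\lhd s$ mean that the first occurrence of $r$ in $\langle r_\xi:\xi<\mu\rangle$ is earlier than that of $s$. This is a well-order of the reals of type $\mu$. Let $\langle z_\alpha:\alpha<\mu\rangle$ be its increasing enumeration.

\begin{lemma}\label{wo}
In $V[G]$, for all reals $r$ and $s$, we have $r\lhd s$ iff $\Av(A_{r\oplus s})$.
\end{lemma}

\begin{proof}
Let $x=r\oplus s$. If $r\lhd s$, then $\bE_{A_x}$ is used at cofinally many stages. Any $\aleph_1$ slaloms appear before one of these stages, so $\Av(A_x)$ holds.

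Otherwise $\bE_{A_x}$ is never used. Fix $\xi$ with $x\in V[G_\xi]$, and let $S_\alpha$ be the slalom added by (i) at stage $\xi+\alpha$, for $\alpha<\omega_1$. A thin $R\in V[G_{\xi+\omega_1}]$ appears at an earlier stage, and $|R(m)|\le h(m)$ for all large $m$. By genericity every later $S_\alpha$ satisfies $R(m)\subseteq S_\alpha(m)$ for infinitely many $m\in A_x$. So the sequence is $A_x$-large in $V[G_{\xi+\omega_1}]$.

Regard each later stage as three successive steps. Each step is $\sigma$-linked and $A_x$-narrow, by Lemma~\ref{narrow} and because a poset keeps these properties in outer models. By Lemma~\ref{preserve} the sequence is $A_x$-large in $V[G]$, so $\Av(A_x)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ccc}]
Work in $V[G]$. By Lemma~\ref{wo}, one formula defines $\lhd$ in $H(\lambda^+)$ for all uncountable $\lambda$. Hence one formula defines $\langle z_\alpha:\alpha\le\lambda\rangle$ in $H(\lambda^+)$ whenever $\aleph_1\le\lambda<\mu$.

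Suppose $M$ and $N$ are second order equivalent and $\aleph_1\le|M|=\lambda\le\theta$. A second order sentence says that the domain is uncountable and smaller than the continuum, so $\aleph_1\le|N|<\mu$. By (T2), each statement ``$n\in z_{|M|}$'' is expressed by a second order sentence about $M$. Thus $z_{|N|}=z_{|M|}$, and so $|N|=\lambda$.

Let a real $c$ code the set $\{\alpha<\lambda : c\cap A_{z_\alpha}\text{ is finite}\}$ and, through G\"odel pairing, a structure with domain $\lambda$. Every $X\subseteq\lambda$ has a code: it is added by (ii) at any sufficiently late stage with $Z_\xi=\{z_\alpha:\alpha\in X\}$. Let $c(M)$ be the $\lhd$-least code of a copy of $M$. It is definable in $H(\lambda^+)$ from any copy of $M$, so by (T2) each statement ``$n\in c(M)$'' is expressed by a second order sentence. Therefore $c(M)=c(N)$ and $M\cong N$.
\end{proof}

If $2^\theta=\theta^+$, we may take $\mu=\theta^+$, and the theorem then covers all uncountable cardinalities below the continuum. This range cannot be enlarged in general. At the continuum there are more isomorphism types than theories. If there is a proper class of Woodin cardinals, then PD holds in $V[G]$, and \cite[Theorem 5]{SVW} gives a counterexample with countable models. In that case \cite[Theorem 3]{SVW} and Theorem~\ref{ccc} together still make every complete finitely axiomatized theory with a model of size at most $\theta$ categorical.

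\section{Forcing categoricity in all cardinalities}\label{sec:global}

The forcing of Theorem~\ref{ccc} leaves no uncountable strong limit cardinal $\le\theta$. For finitely axiomatized theories and regular cardinalities this can be avoided, under GCH, by using the locally definable well-orders of Asper\'o and Friedman \cite{AF}. We now treat recursively axiomatized theories and all cardinalities by combining Sections~2 and~\ref{sec:ccc}. The real $a$ below is not assumed to be definable.

\begin{theorem}\label{La}
Assume $V=L[a]$ for a real $a$. There is a ccc poset of size $\aleph_2$ which forces that every complete definably axiomatized second order theory is categorical.
\end{theorem}

\begin{proof}
GCH holds in $L[a]$, so we can use the poset of Section~\ref{sec:ccc} with $\theta=\aleph_1$ and $\mu=\aleph_2$. Work in $L[a][G]$. Let $T$ be complete and definably axiomatized, and let $\lambda$ be the least cardinality of a model of $T$. The case $\lambda=\aleph_1$ is covered by Theorem~\ref{ccc}.

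Suppose $\lambda=\aleph_0$. As in \cite{MarSol}, every $X\subseteq\omega_1$ is constructible from a real. Indeed, fix a sequence $\langle y_\alpha:\alpha<\omega_1\rangle\in L[a]$ of distinct reals. If $c$ is added by (ii) at a stage with $Z_\xi=\{y_\alpha:\alpha\in X\}$, then $X\in L[a\oplus c]$. So any $\aleph_1$ slaloms lie in a single $L[r]$, and each $L[r]$ contains at most $\aleph_1$ slaloms. Hence $\Av(A)$ holds iff for every real $r$, some $f$ avoids on $A$ all the slaloms in $L[r]$. This is expressible in $H(\omega_1)$, so $\lhd$ is definable in $H(\omega_1)$. All models of $T$ are countable by completeness. By (T2), the $\lhd$-least real describing a copy with domain $\omega$ is the same for all of them. So $T$ is categorical.

Suppose $\lambda\ge\aleph_2$. Let
\[
C=\{\omega\cdot\alpha+n : \alpha<\omega_2,\ n\in z_\alpha\}\subseteq\omega_2.
\]
We claim that $L[a][G]=L[C]$. The model $L[C]$ contains all the reals and the order $\lhd$. In particular it includes $L[a]$, and so it contains the iteration. The reals $r_\eta$ with $\eta\le\xi$ lie in $L[a][G_\xi]$, whereas $r_{\xi+1}=g_\xi$ does not. So $g_\xi$ is the $\lhd$-least real outside $L[a][G_\xi]$. Now $G_\xi$ and $g_\xi$ determine $G_{\xi+1}$, and at limit stages the filter is determined by its initial segments. Thus $G$ can be recovered by recursion inside $L[C]$, which proves the claim.

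It follows that $H=H(\lambda^+)$ equals $L_{\lambda^+}[C]$. By Lemma~\ref{wo}, $C$ is a definable element of $H$. So $<_{L[C]}$ gives a definable well-order of $H$ of type $\lambda^+$. We check Definition~\ref{cond} with $\rho=\omega_2$. The type of an ordinal $\alpha<\omega_2$ says that $\alpha<\omega_2$ and determines $z_\alpha$, which gives (a). If $X\prec Y\prec H$ and $X\cap\omega_2=Y\cap\omega_2$, then the two collapsing maps send $C$ to the same set $\bar C$. So $W=L_\gamma[\bar C]$ and $N=L_\delta[\bar C]$ with $\gamma\le\delta$. Hence $W=N$ or $W\in N$, which gives (b). By Theorem~\ref{criterion}, $T$ is categorical.
\end{proof}

Jensen's coding theorem \cite{BJW} states that over any model of ZFC $+$ GCH there is a class forcing which preserves ZFC, cardinals and cofinalities, and forces $V=L[a]$ for a real $a$. Following it by the poset of Theorem~\ref{La}, we obtain:

\begin{corollary}\label{global}
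Over any model of ZFC $+$ GCH there is a class forcing which makes every complete recursively axiomatized second order theory categorical. It preserves ZFC, cofinalities, and GCH at all uncountable cardinals, and hence all strong limit and inaccessible cardinals. \qed
\end{corollary}

Set forcing cannot achieve this in general. If there is a proper class of Woodin cardinals, the counterexample of \cite[Theorem 5]{SVW} exists in every set generic extension.

\section{Open questions}

There is no measurable cardinal in the model of Corollary~\ref{global}. The counterexamples in $L[U]$ use the definability of the measure, and we do not know whether this can be dispensed with.

\begin{problem}
Does the existence of a measurable cardinal imply that some complete recursively axiomatized second order theory is non-categorical?
\end{problem}

At a strong limit cardinal of cofinality $\omega$, our set forcing destroys the strong limit property, and our class forcing destroys all measurable cardinals. So the following remains open.

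\begin{problem}
Let $\kappa$ be a singular strong limit of cofinality $\omega$. Can set forcing make all complete sentences with a model of size $\kappa$ categorical while keeping $\kappa$ a strong limit? Is the categoricity of all complete sentences consistent with a supercompact cardinal?
\end{problem}

The fourth problem of \cite{SVW} concerns complete sentences with a model whose size is an $I_0$-cardinal $\lambda$. There are no such sentences. By inverse limit reflection \cite{Laver,Cramer}, there is an elementary embedding $V_{\bar\lambda+1}\to V_{\lambda+1}$ for some $\bar\lambda<\lambda$. So a sentence with a model of size $\lambda$ has a smaller model, whereas all models of a complete sentence have the same size (see the proof of \cite[Theorem 1]{SVW}). The version of the problem that remains is the following.

\begin{problem}
Is it consistent that $\lambda$ is an $I_0$-cardinal and that, whenever the models of size $\lambda$ of a second order sentence are all second order equivalent, they are all isomorphic?
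\end{problem}

\end{document}
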